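\documentclass[11pt]{amsart}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{Conic Lagrangians in the Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\C^*$-invariant Lagrangian subvarieties of the moduli space of Higgs bundles of coprime rank and degree: they are in bijection with the irreducible subvarieties of the fixed point locus. The compact ones are the components of the nilpotent cone, and we ask which of these are smooth. In every rank and every genus at least two, we prove that a component is singular if its general Higgs field is generically regular, or is non-zero of square zero. In ranks two and three this leaves the moduli space of stable bundles as the only smooth component.
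\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M$ be the moduli space of stable Higgs bundles $(E,\Phi)$ of coprime rank $n\ge2$ and degree $d$ on a compact Riemann surface $X$ of genus $g\ge 2$. It is a smooth symplectic variety, it carries an integrable system $h:\M\to\mathcal A$ \cite{Hit87}, and $\C^*$ acts on it by rescaling $\Phi$. Its complex Lagrangian subvarieties are the supports of the BAA-branes of mirror symmetry \cite{KW}. We call such a subvariety \emph{conic} if it is $\C^*$-invariant.

Conic Lagrangians have been constructed one family at a time. Examples are the components of the nilpotent cone $h^{-1}(0)$ \cite{Lau}, the conormal varieties of subvarieties of the moduli space $\mathcal N$ of stable bundles, the upward flows \cite{CW,HH}, and the zero velocity Lagrangians \cite{GOP}. Our first result gives the complete list. Every orbit of the action has a limit at $t=0$, which lies in a fixed point component $F_\alpha$. The velocity of the orbit at $t=0$ can be read as a covector on $F_\alpha$. For a subvariety $S\subset F_\alpha$, let $\mathcal L_S$ be the closure of the set of points whose velocity is conormal to $S$.

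\medskip
\noindent\textbf{Theorem \ref{thm:A}.} \textit{The assignment $S\mapsto\mathcal L_S$ is a bijection between the irreducible closed subvarieties of $\M^{\C^*}$ and the conic Lagrangians of $\M$.}
\medskip

For cotangent bundles this is the classical description of conic Lagrangians as conormal varieties \cite[Section 1.3]{CG}. The closest earlier result is due to Bellamy, Dodd, McGerty and Nevins \cite[Theorem 2.1]{BDMN}, who showed that attracting sets admit symplectic reductions. The velocity was introduced in \cite{GOP}, where the case $S=F_\alpha$ is constructed. Our proof, which is short, identifies the velocity with the reduction map.

We then turn to the compact conic Lagrangians, that is, the irreducible components of the nilpotent cone. They have been enumerated \cite{BGGH,Boz} and their multiplicities have been studied \cite{HH,BF}. We ask which of them are smooth, with their reduced structure. This is the global analogue of the problem of smooth components of Springer fibers \cite{FM}. It is also a question of symplectic topology, since smooth components are closed exact Lagrangian submanifolds. \v{Z}ivanovi\'c \cite{Ziv} obtains one from each contracting action of weight one, and the scaling action gives $\mathcal N$. In rank two, singularities of the other components can be seen from bundles with several maximal line subbundles \cite{LN}. We know of no earlier result on this question in higher rank.

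Our main tool is a topological obstruction, obtained by moving a smooth component into nearby Hitchin fibers.

\medskip
\noindent\textbf{Theorem \ref{thm:B}.} \textit{Let $\mathcal C$ be a smooth component of the nilpotent cone and let $Y$ be a connected component of $\mathcal C^{\C^*}$. Then $H^*(\mathcal C)$ and $H^*(Y)$ are free modules over the exterior algebra of $H^1(\mathcal C)$.}
\medskip

Together with explicit Hecke transformations, this allows us to treat the two extreme orders of nilpotency.

\medskip
\noindent\textbf{Theorems \ref{thm:C} and \ref{thm:D}.} \textit{A component of the nilpotent cone is singular if its general point satisfies $\Phi^{n-1}\neq0$, or if it satisfies $\Phi\ne0$ and $\Phi^2=0$.}
\medskip

In particular, for $n\le 3$ the only smooth component is $\mathcal N$. We do not settle the question for intermediate orders of nilpotency. The first case left open is Jordan type $(3,1)$ in rank four.

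The paper has the following structure. Section \ref{prelim} fixes notation. Section \ref{conic} contains the classification and a criterion for very stability which follows from it. The obstruction is proved in Section \ref{compact}. Sections \ref{regular} and \ref{square} deal with the regular and the square-zero components.

\section{Preliminaries}\label{prelim}

\subsection{The moduli space}

We write $K$ for the canonical bundle of $X$, $X^{[k]}$ for its $k$-th symmetric product, and $\mu=d/n$. Cohomology has complex coefficients. A Higgs bundle is a vector bundle $E$ with a section $\Phi$ of $\End E\otimes K$. For a subbundle $U\subset E$ we set
\[\kappa(U)=\mu\rk U-\deg U .\]
If $0\ne U\ne E$, this is not an integer, because $\gcd(n,d)=1$. The Higgs bundle is stable if $\kappa(U)>0$ for all such $U$ that are $\Phi$-invariant, and semistability is equivalent to stability.

The moduli space $\M$ is smooth and quasi-projective and has a universal family. Its symplectic form $\Omega$ satisfies $t^*\Omega=t\,\Omega$. The Hitchin map $h$ is proper and equivariant, and its fibers have pure dimension $\frac12\dim\M$. The nilpotent cone is Lagrangian \cite{Hit87,Nit,Lau}.

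\subsection{The $\C^*$-action}

We refer to \cite[Sections 2 and 3]{HH} for the following facts. The fixed point locus is a disjoint union of smooth connected projective varieties $F_\alpha$. At $\mathcal E\in F_\alpha$ the tangent space is a sum of weight spaces $T^j_{\mathcal E}$, with $T^0_{\mathcal E}=T_{\mathcal E}F_\alpha$, and $\Omega$ pairs $T^j_{\mathcal E}$ perfectly with $T^{1-j}_{\mathcal E}$. Consequently
\begin{equation}\label{half}
\dim F_\alpha+\sum_{j\ge2}\dim T^j_{\mathcal E}=\tfrac12\dim\M .
\end{equation}

Let $W_\alpha^+$ and $W^-_\alpha$ be the sets of points whose limit lies in $F_\alpha$ as $t\to0$ and as $t\to\infty$, respectively. They are locally closed. By \cite[Theorem 4.1]{BB}, the limit map $W^+_\alpha\to F_\alpha$ is Zariski locally equivariantly isomorphic to the projection
\begin{equation}\label{chart}
U\times\bigoplus_{j>0}T^j_{\mathcal E}\longrightarrow U,
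\end{equation}
and likewise for $W^-_\alpha$ with the negative weights. The $W^+_\alpha$ partition $\M$. The $W_\alpha^-$ partition the nilpotent cone, and their closures $\mathcal C_\alpha$ are its irreducible components. If $\mathcal C_\alpha$ is smooth, then birational invariance of the first Betti number gives
\begin{equation}\label{b1}
b_1(\mathcal C_\alpha)=b_1(F_\alpha).
\end{equation}

The fiber $W^+_{\mathcal E}$ of $W^+_\alpha$ over $\mathcal E$ is the \emph{upward flow} of $\mathcal E$. The point $\mathcal E$ is \emph{very stable} if $W^+_{\mathcal E}\cap h^{-1}(0)=\{\mathcal E\}$.

\section{Classification of conic Lagrangians}\label{conic}

\subsection{The velocity map}

Let $\xi$ be the vector field generating the action and put $\theta=\iota_\xi\Omega$, so that $d\theta=\Omega$. An invariant subvariety is isotropic if and only if $\theta$ vanishes on its smooth locus.

\begin{deff}
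A \emph{conic Lagrangian} is a closed, irreducible, $\C^*$-invariant, isotropic subvariety of $\M$ of dimension $\frac12\dim\M$.
\end{deff}

For $p\in W^+_{\mathcal E}$, the orbit map extends to a morphism $\gamma_p:\C\to\M$ with $\gamma_p(0)=\mathcal E$. As in \cite{GOP}, we call $\gamma_p'(0)$ the \emph{velocity} of $p$. In the chart \eqref{chart} it is the weight one coordinate of $p$. Hence
\[v_\alpha:W^+_\alpha\longrightarrow T^*F_\alpha,\qquad p\longmapsto\Omega(\gamma_p'(0),\,\cdot\,)\]
is a Zariski locally trivial fibration with fiber $\bigoplus_{j\ge2}T^j_{\mathcal E}$.

\begin{prop}\label{liouville}
Let $\theta_\alpha$ be the tautological $1$-form of $T^*F_\alpha$. Then $\theta|_{W_\alpha^+}=v_\alpha^*\theta_\alpha$.
\end{prop}

\begin{proof}
In the chart \eqref{chart}, let $x_k$ be local coordinates on $U$ and let $y_i$ be linear coordinates on $T^1_{\mathcal E}$. The form $\theta$ has weight one and the other fiber coordinates have weight at least two. Therefore
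\[\theta|_{W^+_\alpha}=\sum a_{ik}(x)\,y_i\,dx_k+\sum b_i(x)\,dy_i .\]
Since $\xi$ vanishes at the fixed points, $b_i=0$. Differentiating, $\Omega|_{W^+_\alpha}=\sum a_{ik}\,dy_i\wedge dx_k$ at the points of $U$. So $v_\alpha(p)$ is the covector $\sum a_{ik}(x)y_i\,dx_k$, as required.
\end{proof}

For an irreducible closed subvariety $S\subset F_\alpha$, let $T^*_SF_\alpha$ be the closure of the conormal bundle of its smooth locus.

\begin{lemma}\label{isotropic}
Let $Z\subset W^+_\alpha$ be an irreducible invariant isotropic subvariety, and let $S$ be the closure of its image in $F_\alpha$. Then $v_\alpha(Z)\subset T^*_SF_\alpha$.
\end{lemma}

\begin{proof}
At a general point $p\in Z$, with limit $\mathcal E$, the map $T_pZ\to T_{\mathcal E}S$ is surjective by generic smoothness. As $\theta$ vanishes on $T_pZ$, Proposition \ref{liouville} shows that $v_\alpha(p)$ vanishes on $T_{\mathcal E}S$. Now take closures.
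\end{proof}

\subsection{The bijection}

Define $\mathcal L_S$ to be the closure in $\M$ of $v_\alpha^{-1}(T^*_SF_\alpha)$.

\begin{theorem}\label{thm:A}
The assignment $S\mapsto\mathcal L_S$ is a bijection between the irreducible closed subvarieties of $\M^{\C^*}$ and the conic Lagrangians of $\M$.
\end{theorem}

\begin{proof}
The variety $\mathcal L_S$ is irreducible and invariant. It has half dimension by \eqref{half}, and it is isotropic by Proposition \ref{liouville}, since $\theta_\alpha$ vanishes on conormal bundles. The subvariety $S$ is the closure of the set of limits of general points of $\mathcal L_S$, so the assignment is injective.

Let $\mathcal L$ be a conic Lagrangian. There is a unique $\alpha$ such that $\mathcal L\cap W^+_\alpha$ is dense in $\mathcal L$. Applying Lemma \ref{isotropic} to this intersection gives $\mathcal L\subset\mathcal L_S$ for some $S$. Both varieties are irreducible of the same dimension, so they are equal.
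\end{proof}

\begin{example}
If $S$ is a point, $\mathcal L_S$ is the closure of an upward flow. If $S=F_\alpha$, it is the closure of the zero velocity Lagrangian of \cite{GOP}. If $S\subset\mathcal N$, it is the closure of a conormal variety in $T^*\mathcal N\subset\M$.
\end{example}

\begin{rmk}
The proof applies to every smooth quasi-projective symplectic variety with a $\C^*$-action such that the form has weight one and all limits at $t=0$ exist.
\end{rmk}

A fixed point is \emph{$Z$-very stable} \cite{GOP} if it is the only nilpotent point of zero velocity in its upward flow. This is weaker than very stability for individual points, but not for components. The next statement extends to all types the reduction to $\mathrm U(p,q)$-Higgs bundles considered by Pe\'on-Nieto \cite{PN} for fixed points of length two.

\begin{cor}
A component $F_\alpha$ contains a very stable point if and only if it contains a $Z$-very stable point.
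\end{cor}

\begin{proof}
Subvarieties of an isotropic variety are isotropic \cite[Proposition 1.3.30]{CG}, so Lemma \ref{isotropic} applies to each irreducible component of $W_\alpha^+\cap h^{-1}(0)$. Those which dominate $F_\alpha$ consist of points of zero velocity. Hence the two notions agree on a dense open subset of $F_\alpha$. The $Z$-very stable locus is open, because $(W_\alpha^+\setminus F_\alpha)/\C^*$ is proper over $F_\alpha$. If it is non-empty, it therefore meets this subset.
\end{proof}

\section{An obstruction to smoothness}\label{compact}

We will use two known results.

First, the Hilbert scheme of $\M$ is smooth at any compact Lagrangian submanifold, and nearby points again represent Lagrangian submanifolds. This is Voisin's theorem \cite{Voi}; see also \cite{Hit99}. Compactness of the ambient variety is not needed. Indeed, on a deformation over an Artin ring, $\Omega$ restricts to an exact relative holomorphic $2$-form, which vanishes by Hodge theory. So the normal bundle is the relative cotangent bundle, whose sections commute with base change \cite{Del68}, and the $T^1$-lifting criterion \cite{Ran} applies.

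Second, if $f$ is a smooth projective morphism to a smooth variety, then its Leray spectral sequence degenerates and the local systems $R^if_*\C$ are semisimple \cite{Del68,Del71}.

\begin{theorem}\label{thm:B}
Let $\mathcal C$ be a smooth component of the nilpotent cone and let $Y$ be a connected component of $\mathcal C^{\C^*}$. Then $H^*(\mathcal C)$ and $H^*(Y)$ are free modules over the exterior algebra $R=\bigwedge H^1(\mathcal C)$. In particular, the Poincar\'e polynomial $P_Y(t)$ is divisible by $(1+t)^{b_1(\mathcal C)}$.
\end{theorem}

\begin{proof}
Let $B$ be a small ball around $[\mathcal C]$ in the Hilbert scheme and let $(\mathcal C_b)_{b\in B}$ be the corresponding Lagrangian submanifolds. Each $\mathcal C_b$ is compact and connected, so it lies in a fiber $h^{-1}(a(b))$. For dimension reasons it is an irreducible component of that fiber. Thus the holomorphic map $a:B\to\mathcal A$ has finite fibers, and it is an immersion at some point $b$.

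Let $\sigma\in T_bB$ be a non-zero section of the normal bundle of $\mathcal C_b$. At every point $p\in\mathcal C_b$ we have $dh(\sigma(p))=da(\sigma)\ne0$, so $\sigma$ has no zeros. The normal bundle is the cotangent bundle, so no non-zero holomorphic $1$-form on $\mathcal C_b$ has a zero. In other words, the Albanese map $f$ of $\mathcal C_b$ is a submersion.

Each $R^if_*\C$ is a semisimple local system on a torus, hence a sum of local systems of rank one. The non-trivial summands have no cohomology. So the Leray filtration of $H^*(\mathcal C_b)$ has graded pieces which are free over the cohomology ring $\bigwedge H^1(\mathcal C_b)$ of the torus. As $\mathcal C$ is diffeomorphic to $\mathcal C_b$, the $R$-module $H^*(\mathcal C)$ is free.

We pass to the fixed points. Since $\mathcal C$ is smooth and projective, $H=H^*_{\C^*}(\mathcal C)$ is free over $\C[u]=H^*_{\C^*}(\mathrm{pt})$ and $H/uH=H^*(\mathcal C)$ \cite{GKM}. In particular $H^1=H^1(\mathcal C)$, so $H$ is an $R[u]$-module. Lifting a homogeneous $R$-basis of $H^*(\mathcal C)$ shows that it is free. By the localization theorem,
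\[H/(u-1)H\cong H^*(\mathcal C^{\C^*})\]
as $R$-modules. So $H^*(Y)$ is a direct summand of a free $R$-module. Since $R$ is local, $H^*(Y)$ is free, and any minimal set of homogeneous generators is a basis. The divisibility follows.
\end{proof}

\section{Regular components}\label{regular}

\subsection{Fixed points of type $(1,\ldots,1)$}

Let $(E,\Phi)$ be nilpotent with $\Phi^{n-1}\ne0$. Its invariant subbundles are exactly the $V_j=\ker\Phi^{n-j}$, for $0\le j\le n$. The field induces non-zero maps $L_j\to L_{j+1}K$ between the line bundles $L_j=V_{j-1}/V_j$. Let $\delta_j$ be the divisor of this map. Set $\ell_j=\deg L_j$ and
\[m_j=\deg\delta_j=\ell_{j+1}-\ell_j+2g-2,\qquad p_j=\sum_{i\le j}(\ell_i-\mu)=\kappa(V_j).\]
Stability means that $p_j>0$ for $0<j<n$. In that case the limit as $t\to\infty$ is the associated graded Higgs bundle.

The fixed point components of type $(1,\dots,1)$ are thus
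\[F_\ell\cong\Pic^{\ell_1}(X)\times X^{[m_1]}\times\dots\times X^{[m_{n-1}]},\]
indexed by the integer vectors $\ell$ of sum $d$ with $m_j\ge0$ and $p_j>0$ for $0<j<n$. The condition $\Phi^{n-1}\neq0$ is open, so $W^-_\ell$ consists precisely of the Higgs bundles above with degrees $\ell$. We call its closure $\mathcal C_\ell$ a \emph{regular component}.

By \cite{Mac}, $b_1(X^{[k]})=2g$ for $k\ge1$, and $\chi(X^{[k]})=(-1)^k\binom{2g-2}{k}$. For $k>2g-2$, the variety $X^{[k]}$ is a projective bundle over the Jacobian. Hence
\begin{equation}\label{order}
\operatorname{ord}_{t=-1}P_{X^{[k]}}(t)=\begin{cases}0&\text{if }0\le k\le 2g-2,\\ 2g&\text{if }k>2g-2.\end{cases}
\end{equation}
So Theorem \ref{thm:B} with $Y=F_\ell$ already shows that $\mathcal C_\ell$ is singular if some $m_j$ lies between $1$ and $2g-2$. In general we must use other fixed points of $\mathcal C_\ell$. We begin with a necessary condition on them.

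\begin{lemma}\label{upper}
Let $\mathcal E'\in\mathcal C_\ell\cap F_{\ell'}$ have divisors $\delta'_1,\dots,\delta'_{n-1}$, and suppose that $m_j=0$. Then every simple point of $\delta'_j$ lies in some $\delta'_i$ with $i\ne j$.
\end{lemma}

\begin{proof}
Choose a family $(E,\Phi)$ over a smooth pointed curve $(T,0)$, equal to $\mathcal E'$ at $0$ and lying in $W^-_\ell$ elsewhere. The sheaves $V_i=\ker\Phi^{n-i}$ on the surface $X\times T$ are reflexive, hence locally free, and they are subbundles away from a finite set. Put $\mathcal P_i=\det V_{i-1}\otimes(\det V_i)^{-1}$. Away from that finite set, $\Phi$ induces maps $\mathcal P_i\to\mathcal P_{i+1}K$, and these extend to $X\times T$.

On $X\times\{0\}$, the sheaf $V_i$ is a subsheaf of full rank of the corresponding kernel $V'_i$ of $\mathcal E'$. So its determinant is $(\det V_i')(-D_i)$ for an effective divisor $D_i$, with $D_0=D_n=0$. The restriction of $\mathcal P_i\to\mathcal P_{i+1}K$ to $X\times\{0\}$ then has divisor
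\[\delta_i'+D_{i-1}-2D_i+D_{i+1},\]
which must be effective of degree $m_i$.

Suppose that $c$ is a simple point of $\delta_j'$ lying in no other $\delta'_i$, and let $\nu_i\ge0$ be its multiplicity in $D_i$. Then $2\nu_i-\nu_{i-1}-\nu_{i+1}$ is at most $0$ for $i\ne j$, and equals $1$ for $i=j$. In particular $\nu_j>0$. Since $\nu$ is convex on $[0,j]$ and $\nu_0=0$, we get $\nu_j-\nu_{j-1}\ge1$. In the same way $\nu_j-\nu_{j+1}\ge1$. Adding these inequalities gives a contradiction.
\end{proof}

\subsection{Hecke transformations inside a block}

Fix $\ell$ and let $I=\{j\mid m_j>0\}$. Cutting $\{1,\dots,n\}$ after each element of $I$ divides it into \emph{blocks}. On a block $\{a+1,\dots,a+b\}$ the degrees decrease in steps of $2g-2$, so their mean is the integer
\begin{equation}\label{mean}
\sigma=\ell_{a+1}-(b-1)(g-1)=\ell_{a+b}+(b-1)(g-1).
\end{equation}
Since $n$ does not divide $d$, the set $I$ is non-empty.

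\begin{deff}
For a block as above and $1\le r\le b/2$, the \emph{move} $(a,r)$ subtracts $1$ from the first $r$ degrees of the block and adds $1$ to the last $r$.
\end{deff}

This move adds $1$ to each of $m_{a+r}$ and $m_{a+b-r}$, or adds $2$ if these indices coincide. It subtracts $1$ from $m_a$ if $a>0$, and from $m_{a+b}$ if $a+b<n$. It does not change $p_j$ for $j\in I$. Blocks will always refer to the original vector $\ell$.

\begin{prop}\label{component}
Let $\ell'$ be obtained from $\ell$ by performing each move $(a,r)$ exactly $k_{a,r}$ times. Suppose that $m'_j\ge0$ and $p'_j>0$ for $0<j<n$. Then $\mathcal C_\ell\cap F_{\ell'}$ has an irreducible component $Y$ homeomorphic to
\[\Pic^{\ell_1'}(X)\times\prod_{(a,r)}X^{[k_{a,r}]}\times\prod_{j\in I}X^{[m_j']}.\]
\end{prop}

\begin{proof}
Let $Y\subset F_{\ell'}$ be the locus where, in each block, $\delta'_{a+r}=\delta'_{a+b-r}$ for $1\le r<b/2$, and $\delta'_{a+b/2}$ is twice an effective divisor if $b$ is even. It is the image of an injective morphism from the displayed product, so it is irreducible and homeomorphic to that product.

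Let $\mathcal E'=(\bigoplus L_i',\Phi)$ be a general point of $Y$. For each $(a,r)$ it has $k_{a,r}$ \emph{marked points}, namely the points of $\delta'_{a+r}$. They are all distinct and do not lie in $\delta'_j$ for $j\in I$.

We first show that $\mathcal E'\in\mathcal C_\ell$, using a variant of the Hecke curves of \cite[Section 4]{HH}. Let $c$ be a marked point of type $(a,r)$. Take a coordinate $z$ at $c$ and trivialize $K$ by $dz$. Choose local generators $e_i$ of $L_i'$ with $\Phi e_i=z^{w_i}e_{i+1}$, where $w_i$ is the multiplicity of $c$ in $\delta'_i$, and write $f_j=e_{a+j}$. For $s\in\C$, define a lattice $E_s$ near $c$ by replacing the frame vectors $f_{b-r+j}$ with
\[\tilde f_j=f_{b-r+j}+sz^{-1}f_j,\qquad 1\le j\le r.\]

The lattice $E_s$ is $\Phi$-invariant. Indeed, it contains $zf_{b-r+1}=z\tilde f_1-sf_1$, and hence $\Phi f_{b-r}$. We have $\Phi\tilde f_j=\tilde f_{j+1}$ for $j<r$. Finally $\Phi\tilde f_r=\Phi f_b+sz^{-1}\Phi f_r$, where $\Phi f_b$ is $e_{a+b+1}$ or zero, and $z^{-1}\Phi f_r$ is $f_{r+1}$ if $2r<b$ and $zf_{b-r+1}$ if $2r=b$. The remaining frame vectors are clearly mapped into $E_s$.

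For $s\ne0$, another frame of $E_s$ is obtained from $(e_i)$ by putting $\tilde f_j$ in position $a+j$ and $zf_{b-r+j}$ in position $a+b-r+j$, for $1\le j\le r$. This frame is adapted to the flag of kernels. So the graded line bundles in these positions become $L'_{a+j}(c)$ and $L'_{a+b-r+j}(-c)$, and the others do not change. On degrees, this undoes one move $(a,r)$.

Making this modification at all marked points at once gives a family of Higgs bundles over $\C$. It equals $\mathcal E'$ at $s=0$ and lies in $W_\ell^-$ for $s\ne0$. Hence $\mathcal E'\in\mathcal C_\ell$, and so $Y\subset\mathcal C_\ell$.

Now take any point of $\mathcal C_\ell\cap F_{\ell'}$ close to $\mathcal E'$. A small disc around a marked point contains exactly two points of its divisors, counted with multiplicity. They belong to the divisors with indices $a+r$ and $a+b-r$, which are not in $I$. By Lemma \ref{upper} the two points coincide. So $\mathcal C_\ell\cap F_{\ell'}$ agrees with $Y$ near $\mathcal E'$, and $Y$ is an irreducible component.
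\end{proof}

\subsection{Singularity}

\begin{theorem}\label{thm:C}
Every regular component of the nilpotent cone is singular.
\end{theorem}

\begin{proof}
Fix $\ell$. Because all $p_j$ are positive, the first block has mean greater than $\mu$ and the last has mean less than $\mu$. So there are consecutive blocks, of sizes $b$ and $b'$, with means $\sigma>\sigma'$. If $i\in I$ is the index separating them, \eqref{mean} gives
\begin{equation}\label{bound}
m_i=2g-2+(b+b'-2)(g-1)-(\sigma-\sigma').
\end{equation}

Allow each move $(a,r)$ to be used $2g-2$ times, except that it may be used only $g-1$ times if $2r$ equals the size of its block. A block of size $b$ then has $(b-1)(g-1)$ allowed moves in total. By \eqref{bound}, performing all allowed moves would bring $m_i$ below $2g-2$.

Perform allowed moves one at a time, and stop as soon as $m_j\le 2g-2$ for some $j\in I$. This may happen before the first move. Call the resulting vector $\ell'$. A move lowers each $m_j$ by at most one, so $m_j'>0$ for $j\in I$. For $j\notin I$ we have $0\le m'_j\le2g-2$. Thus the degrees $\ell'_j$ are non-increasing on each block, so $p'$ is concave between the two ends of the block. Its values at the ends are unchanged. They are non-negative, and at least one is positive. Hence $p_j'>0$ for $0<j<n$, and Proposition \ref{component} provides a variety $Y$.

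Suppose that $\mathcal C_\ell$ is smooth. Then its fixed point locus is smooth, so $Y$ is one of its connected components. All $k_{a,r}$ are at most $2g-2$. By \eqref{order} and \eqref{b1},
\[\operatorname{ord}_{t=-1}P_Y=2g\bigl(1+\#\{j\in I\mid m'_j>2g-2\}\bigr)<2g(1+\#I)=b_1(\mathcal C_\ell).\]
This contradicts Theorem \ref{thm:B}.
\end{proof}

\section{Square-zero components}\label{square}

\subsection{A stability lemma}

We need stable Higgs bundles with prescribed local behavior. The next lemma reduces their stability to a test on a few obvious subbundles. For general points of components of the nilpotent cone, a statement of this kind is due to Bozec \cite{Boz}.

Let $(E,\Phi)$ be a Higgs bundle of rank $n$ and degree $d$, and let $\mathfrak z\subset\End E$ be a sheaf of $\mathcal O_X$-subalgebras commuting with $\Phi$. We can twist $(E,\Phi,\mathfrak z)$ by any torsor under the group of units $\mathfrak z^\times$. These torsors form a smooth stack. A \emph{general twist} is a twist by a general point of the component containing the trivial torsor. It is locally isomorphic to $(E,\Phi,\mathfrak z)$. Its $\mathfrak z$-invariant subbundles are the twists of those of $E$, and they have the same degrees.

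\begin{lemma}\label{stability}
Suppose that, over a dense open subset of $X$ on which $K$ is trivial, $(E,\Phi,\mathfrak z)$ is isomorphic to a constant triple $(\C^n,\Phi_0,\mathfrak z_0)$. Suppose that $\mathfrak z_0^\times$ has finitely many orbits on the $\Phi_0$-invariant subspaces. If $\kappa(U)>0$ for every proper non-zero subbundle $U$ invariant under $\mathfrak z$ and $\Phi$, then the general twist is stable.
\end{lemma}

\begin{proof}
Suppose not. We can find a versal family of twists over a smooth irreducible variety $T$ whose maximal destabilizing Higgs subbundles form a subbundle over $X\times T$. By finiteness, the fibers of this subbundle lie in a single orbit over a dense open subset of $X\times T$.

Now let $(E,\Phi,\mathfrak z)$ denote a general member of the family and let $U$ be its maximal destabilizing subbundle. Let $J\subset\Hom(U,E/U)$ be the saturation of the image of the sheaf $\mathfrak z$.

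Every class in $H^1(\mathfrak z)$, given by a cocycle $(z_{ij})$, comes from a tangent vector to $T$. The induced first order deformation of $U$ is given by local sections $\beta_i$ of $\Hom(U,E/U)$ whose differences are the images of the $z_{ij}$. Since $U$ generically stays in one orbit, the $\beta_i$ are sections of $J$. So the map $H^1(\mathfrak z)\to H^1(J)$ is zero. It is also surjective, because $\mathfrak z\to J$ has torsion cokernel. Hence $H^1(J)=0$.

Tensor products of semistable Higgs bundles are semistable \cite[Corollary 3.8]{Sim}. So the Higgs bundle $\Hom(U,E/U)$ is filtered by semistable Higgs bundles of negative slope. Its Higgs field annihilates $J$. If $J\ne0$, then $\deg J<0$, and $H^1(J)\ne0$ by Riemann--Roch. Thus $J=0$. This says that $U$ is $\mathfrak z$-invariant, which contradicts the hypothesis on $\kappa$.
\end{proof}

We will apply the lemma in two situations.

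\begin{example}\label{examples}
(a) Let $\Phi^2=0$ and let $\mathfrak z$ be the centralizer of $\Phi$. Write $V\subset W$ for the image and the kernel of $\Phi_0$. The subgroup $1+\Hom(\C^n/W,W)$ of $\mathfrak z_0^\times$ acts transitively on the invariant subspaces $U$ with given $U\cap W$ and $\Phi_0U$. Moreover $\mathfrak z_0^\times$ surjects onto the stabilizer of $V$ in $\mathrm{GL}(W)$. So the orbit of $U$ is determined by the relative position of $U\cap W$ and the flag $\Phi_0U\subset V\subset W$, and there are finitely many orbits. The only proper non-zero $\mathfrak z_0$-invariant subspaces are $V$ and $W$.

(b) Let $\Phi=0$ and let $\mathfrak z$ consist of the endomorphisms preserving two subbundles $V,V'$ with $V\cap V'=0$ as sheaves. Three subspaces of $\C^n$ have finitely many relative positions, so there are finitely many orbits. A proper non-zero invariant subbundle is $V$, $V'$ or the saturation of $V+V'$.
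\end{example}

\subsection{The determinant of the image}

Let $\mathcal C$ be a component whose general point satisfies $\Phi\ne0$ and $\Phi^2=0$. For such a point, let $W=\ker\Phi$ and let $V\subset W$ be the saturation of $\Phi(E)K^{-1}$. Put $r=\rk V\le n/2$ and $v=\deg V$. The cokernel of $E/W\to VK$ has length
\begin{equation}\label{length}
m=r(2g-2)-\kappa(V)-\kappa(W).
\end{equation}

Let $\mathcal R$ be the stack of triples $(V\subset E,\varphi)$, where $V$ is a subbundle of rank $r$ and degree $v$, and $\varphi:E/V\to VK$ is generically surjective. Equivalently, $\mathcal R$ parametrizes square-zero Higgs bundles whose saturated image has this rank and degree.

The stack $\mathcal R$ is smooth and irreducible. Indeed, the transpose of $\varphi$ exhibits $(E/V)^*$ as an extension of a coherent sheaf by $(VK)^*$, and $E$ is an extension of $E/V$ by $V$. On a curve, coherent sheaves of given rank and degree form a smooth irreducible stack, and extensions form vector bundle stacks. Consequently the stable locus $\mathcal R^s$ maps injectively to $\mathcal C$, with dense image.

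If $\mathcal C$ is smooth, every rational map from it to an abelian variety is a morphism. We then obtain
\begin{equation}\label{psi}
\psi:\mathcal C\longrightarrow\Pic^v(X),\qquad\text{with }\psi=\det V\text{ on all of }\mathcal R^s.
\end{equation}
In most cases we will exhibit a point at which $\psi$ would have to take two values.

\subsection{Singularity}

\begin{theorem}\label{thm:D}
Every component of the nilpotent cone whose general point satisfies $\Phi\ne0$ and $\Phi^2=0$ is singular.
\end{theorem}

\begin{proof}
Suppose that $\mathcal C$ is smooth, and keep the notation above. Dualizing Higgs bundles replaces $d$ by $-d$ and exchanges $\kappa(V)$ and $\kappa(W)$. So we may assume that $\kappa:=\kappa(V)\le\kappa(W)$. Recall that $\kappa$ is positive and is not an integer. If $n=2r$, then $V=W$ and $m=2v-d+r(2g-2)$ is odd.

\smallskip
\emph{Case 1: $n=2r$ and $m=1$.} On $\mathcal R^s$, the line bundle $(\det V)^2K^r(\det E)^{-1}$ is $\mathcal O(x)$, where $x$ is the zero of $\det\varphi$. Every point $x$ occurs on $\mathcal R$. So \eqref{psi} yields a surjective morphism $\mathcal C\to X$. The pull-backs of two independent holomorphic $1$-forms on $X$ are independent classes in $H^1(\mathcal C)$ whose product is zero. This contradicts the freeness of $H^*(\mathcal C)$ in Theorem \ref{thm:B}.

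From now on we exclude this case, so that $n>2r$ or $m\ge3$.

\smallskip
\emph{Case 2: $\kappa>1$.} Choose a bundle $V_0$ of rank $r$ and degree $v+1$, and distinct points $x_1,x_2$. Choose a subsheaf $P\subset V_0K$ of colength $m+2$ whose quotient at each $x_j$ is $\mathcal O_{x_j}$ if $n>2r$, and $\mathcal O_{2x_j}$ if $n=2r$. Let $G$ be a bundle of rank $n-2r$ such that $P\oplus G\oplus V_0$ has degree $d$. (If $n=2r$, then $P\oplus V_0$ already has degree $d$.) Give this sum the Higgs field defined by the inclusion of $P$.

By \eqref{length}, the values of $\kappa$ on its saturated image and on its kernel are $\kappa(V)-1$ and $\kappa(W)-1$. Both are positive. By Lemma \ref{stability} and Example \ref{examples}(a), a general twist $(E,\Phi)$ is stable. We again write $V_0$ for its saturated image.

Fix $j$ and a coordinate $z$ at $x_j$. Near $x_j$, the Higgs bundle is a direct sum of constant Jordan blocks and one summand of the following form:
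\[\begin{array}{ll}
\langle e,f,w\rangle,\quad \Phi e=zf,\quad \Phi f=\Phi w=0,&\text{if }n>2r;\\[2pt]
\langle w,f\rangle,\quad \Phi w=z^2f,\quad \Phi f=0,&\text{if }n=2r.
\end{array}\]
Define $E_s$ by replacing the frame vector $f$ with $\tilde f=f+sz^{-1}w$. Since $zf=z\tilde f-sw$ lies in $E_s$, this lattice is $\Phi$-invariant. We obtain a family of square-zero Higgs bundles of degree $d$, stable for small $s$, with $E_0=E$.

For $s\ne0$, the section $zf$ of $E_s$ does not vanish at $x_j$. So the saturated image of $\Phi$ in $E_s$ has determinant $(\det V_0)(-x_j)$, and $(E_s,\Phi)$ lies in $\mathcal R^s$. Letting $s\to0$, we find that $(E,\Phi)\in\mathcal C$ and
\[\psi(E,\Phi)=(\det V_0)(-x_j).\]
This holds for both $j=1$ and $j=2$, which is impossible.

\smallskip
In the remaining cases $\kappa<1$, so $n\kappa\le n-1\le r(n-r)$. Therefore
\[\chi:=\chi\bigl(\Hom(E/V,VK)\bigr)=r(n-r)(g-1)-n\kappa\ge0,\]
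with equality only if $g=2$, $r=1$ and $n\kappa=n-1$.

\smallskip
\emph{Case 3: $\kappa<1$ and $\chi>0$.} If two general bundles admit a non-zero homomorphism, then a general such homomorphism has maximal rank \cite[Proposition 2.1]{KS}. So a general pair $V\subset E$, with $V$ of rank $r$ and degree $v$, admits a generically surjective $\varphi$. If $E$ is stable, scaling $\varphi$ to zero shows that
\begin{equation}\label{zero}
(E,0)\in\mathcal C,\qquad\psi(E,0)=\det V.
\end{equation}
The stack of such pairs is irreducible, so by continuity \eqref{zero} holds for every pair with $E$ stable.

Take bundles $V,V'$ of rank $r$ and degree $v$ with different determinants. If $n>2r$, add a third summand to $V\oplus V'$ to obtain a bundle of rank $n$ and degree $d$. If $n=2r$, then $d-2v=2\kappa=1$. In that case enlarge $V\oplus V'$ by a Hecke transformation at one point, along a line contained in neither summand.

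In both cases $V$ and $V'$ are subbundles, and the invariant subbundles of Example \ref{examples}(b) have $\kappa(U)$ equal to $\kappa$ or $2\kappa$. By Lemma \ref{stability}, a general twist $E$ is stable. The twists of $V$ and $V'$ still have different determinants, since this is an open condition. This contradicts \eqref{zero}.

\smallskip
\emph{Case 4: $g=2$, $r=1$ and $n\kappa=n-1$.} If $n=2$ then $m=1$, which has been excluded, so $n\ge3$. After tensoring by a line bundle we have $v=0$ and $d=n-1$.

For $0<d<n$, a stable bundle of rank $n$ and degree $d$ with $k$ independent sections exists whenever $n\le d+(n-k)g$ \cite[Theorem B]{BGN}. Here this holds for $k=2$. A non-zero section of a stable bundle of slope less than one has no zeros. So there is a stable extension of vector bundles
\[0\longrightarrow I_1\oplus I_2\longrightarrow E\longrightarrow Q\longrightarrow0,\qquad I_1=I_2=\mathcal O_X.\]
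Such extensions form an irreducible stack, so we may take $Q$ general. Then $h^0(Q)=\chi(Q)=1$.

The obstruction to extending a map $I_2\to I_1K$ to $E/I_1$ lies in $\operatorname{Ext}^1(Q,K)=H^0(Q)^*$. Since $h^0(K)=2$, some non-zero map $s_1$ extends. It defines a Higgs field $\Phi_1$ on $E$ with $(E,\Phi_1)\in\mathcal R^s$. Symmetrically, some non-zero $s_2:I_1\to I_2K$ gives $(E,\Phi_2)\in\mathcal R^s$.

Both lines $\C\Phi_j\subset T^*_E\mathcal N$ lie in $\mathcal C$, so $\Phi_1+\Phi_2$ is tangent to $\mathcal C$ at $(E,0)$. The map $\operatorname{tr}\Phi^2:\M\to H^0(K^2)$ vanishes on $\mathcal C$ and has zero differential at $(E,0)$. As $\mathcal C$ is smooth, its Hessian vanishes on the tangent space of $\mathcal C$. But $\operatorname{tr}(\Phi_1+\Phi_2)^2=2s_1s_2\neq0$, a contradiction.
\end{proof}

In ranks two and three, a non-zero nilpotent Higgs field satisfies $\Phi^{n-1}\ne0$ or $\Phi^2=0$. Theorems \ref{thm:C} and \ref{thm:D} therefore give the following.

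\begin{cor}
For $n\le3$, the moduli space $\mathcal N$ of stable bundles is the only smooth component of the nilpotent cone. Equivalently, it is the only compact connected $\C^*$-invariant Lagrangian submanifold of $\M$.
\end{cor}

\end{document}
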